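# Rank-Matching Posterior Inference for Structural Models with Omitted Shocks

Claude

*Autonomous unpublished manuscript*

*Abstract.* A structural model that contains only some of the shocks driving the data is usually estimated by specifying the others. This paper determines when that step can be avoided. With $n$ observables, a linear model is generically point identified if it omits at most $n-1$ shocks with unknown impulse responses, and generically unidentified if it omits $n$. A generalized posterior built from minors of the residual spectral density is asymptotically normal, has correct frequentist coverage, and attains the semiparametric efficiency bound. Its normalizing constant consistently selects the number of omitted shocks and the model that leaves the fewest unexplained. For efficiency, the omitted frequency responses need only have Hölder smoothness above $1/4$, and this threshold cannot be lowered.

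## 1. Introduction

A structural macroeconomic model usually describes a few shocks and the mechanism that propagates them. The economy contains other shocks as well, and the researcher often has no theory for them. Their effects are nevertheless present in the observed series. They enter the likelihood and, in general, every variance and autocovariance that might be used for estimation.

The difficulty is most visible when the model has fewer shocks than observables, so that its likelihood is degenerate. The standard remedy completes the model with further disturbances, and the estimates then depend on the completion. Geweke (2010) proposed treating the model as incomplete and holding it responsible only for selected population moments. Kano (2026) turns this proposal into a generalized posterior, distribution-matching posterior inference (DMPI), and studies omitted shocks by simulation and in U.S. data. This leaves a basic question open. If the omitted shocks are not specified, can the structural parameters be learned at all, and if so, from which moments and how precisely?

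This paper answers the question for linear models. Suppose that there are $n$ observables and $r$ omitted shocks. The spectral density of the data minus that of the model then has rank at most $r$ at every frequency, whatever the omitted impulse responses are. The paper shows that this restriction is sufficient for identification, efficient inference, and model comparison.

For identification, the threshold is $r=n-1$ (Theorem 1). Up to this threshold, for generic omitted responses, the structural parameters are identified whenever they would be identified with nothing omitted. At $r=n$, the identified set generically contains an open ball.

For inference, the paper develops rank-matching posterior inference (RMPI). Its score is an explicit function of the minors of order $r+1$ of the residual spectral density. It requires no instruments and no model or prior for the omitted responses. When the modeled shocks are Gaussian, the posterior satisfies a Bernstein–von Mises theorem, even if the omitted shocks are non-Gaussian and conditionally heteroskedastic (Theorem 2). The generalized evidence learns $r$ and ranks structural models by the number of shocks that must be added to them (Theorem 3).

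The precision of this posterior cannot be improved (Theorem 4). Its asymptotic variance is the semiparametric efficiency bound, which it attains whenever the omitted frequency responses have Hölder smoothness $s>1/4$. For $s\le1/4$, locally uniform efficiency is impossible, and the optimal rate in a sample of length $T$ is $T^{-2s}$.

**Related Literature:** The question comes from Geweke (2010) and Kano (2026). Watson (1993) measures the smallest error that reconciles a singular model with the data. Ireland (2004) and Den Haan and Drechsel (2021) use flexible but parametric completions. Qu (2018) combines the likelihoods of nonsingular submodels, which removes the singularity but leaves the omitted shocks in the fitted moments.

Other approaches rely on instruments. Liu, Plagborg-Møller, and Tan (2026) estimate one block of a model from responses to identified shocks. Plagborg-Møller and Wolf (2022) combine an instrument with positivity of a residual spectral density to bound variance decompositions, and obtain point identification under recoverability (Chahrour and Jurado, 2022). When the total number of shocks is $n$, the rank restriction used here amounts to recoverability of the modeled shocks. The present results also allow more than $n$ shocks in total.

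The closest identification results concern dynamic errors-in-variables systems, where a noise spectrum is subtracted until the remainder is singular (Anderson and Deistler, 1984; Guidorzi, Diversi, and Soverini, 2008). Generic identifiability is known for two series with white measurement errors (see Bottegal, Picci, and Pinzoni, 2011), which is a case with $n=2$ and $r=1$. Theorem 1 covers every $n$ and every smooth parametric family. I know of no earlier efficiency bound, optimal rate, or posterior theory for this problem with a nonparametric low-rank component.

Several tools are borrowed. Unbiased estimation of minors comes from factor analysis (Drton, Massam, and Olkin, 2008; Sturma, Drton, and Leung, 2022), and the dimension count follows the pattern of Sauer, Yorke, and Casdagli (1991). The posterior is of the type studied by Chernozhukov and Hong (2003) and Bissiri, Holmes, and Walker (2016). A smoothness threshold of $1/4$ also arises for quadratic functionals and in variance estimation (Bickel and Ritov, 1988; Wang, Brown, Cai, and Levine, 2008).

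Section 2 defines the model and studies identification. Section 3 constructs the posterior and states its properties. Section 4 works through a New Keynesian Phillips Curve example, and Section 5 concludes. Proofs are in Appendices A–D.

## 2. Incomplete Structural Models and Their Identification

*2.1. The structural model and the omitted shocks*

The observables $y_t\in\mathbb R^n$, $t=1,\dots,T$, satisfy

$$
y_t=\mu+x_t+u_t,\qquad u_t=\sum_{h\in\mathbb Z}B_h\eta_{t-h}. \tag{1}
$$

Here $x_t$ is the response to the shocks in the structural model $A$, and $\eta_t\in\mathbb R^r$ collects the omitted shocks. Under $A$, the process $x_t$ has autocovariances $\Gamma_\theta(h)$ and spectral density $f_\theta(\omega)=\sum_h\Gamma_\theta(h)e^{-ih\omega}$, which may have any rank.

A *filter* is a continuous $2\pi$-periodic matrix function with real Fourier coefficients. Let $b(\omega)=\sum_hB_he^{-ih\omega}$ be the filter of the omitted shocks. It is unknown and need not be rational, one-sided, or invertible. The spectral density of the data is

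$$
f=f_{\theta_0}+bb^*, \tag{2}
$$

where $*$ denotes the conjugate transpose. Matrix norms are Frobenius norms unless stated otherwise.

**Assumption 1 (structural model).** The parameter space $\Theta\subset\mathbb R^d$ is compact. On a neighborhood of $\Theta$, the function $f_\theta(\omega)$ and its first two derivatives in $\theta$ are continuous in $(\theta,\omega)$. Moreover, $\sup_{\theta\in\Theta}\sum_h|h|\,\|\Gamma_\theta(h)\|<\infty$. The prior has a continuous density $\pi_A$.

**Assumption 2 (data).**

1. The point $\theta_0$ is interior to $\Theta$ and $\pi_A(\theta_0)>0$. The process $x_t$ is centered, stationary, and Gaussian.
2. The process $\eta_t$ is a strictly stationary, ergodic martingale difference sequence, independent of $x$, with identity covariance and $\mathbb E|\eta_t|^{8n}<\infty$.
3. For some $s\in(0,1/2)$, the seminorm $[b]_s=\sup_{\omega\ne\lambda}\|b(\omega)-b(\lambda)\|/|\omega-\lambda|^s$ is finite.
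4. At every frequency, $b$ has rank $r<n$ and $f$ is positive definite.

A smoother filter satisfies item 3 for every $s<1/2$. For $p=0,\dots,n$, define

$$
\Theta_p=\{\theta\in\Theta:\ f(\omega)-f_\theta(\omega)\succeq0\ \text{ and }\ \operatorname{rank}\{f(\omega)-f_\theta(\omega)\}\le p\ \text{ for all }\omega\}.
$$

These are the parameter values at which $p$ additional shocks can reproduce all second moments of the data. Thus $\theta_0$ is *identified* if $\Theta_r=\{\theta_0\}$.

When $b$ has rank $r<n$, let the columns of $V(\omega)$ be a basis of $\ker b(\omega)^*$. They describe the $n-r$ combinations of the observables that the omitted shocks do not affect at frequency $\omega$. Write $\dot f_v$ for the derivative of $f_\theta$ at $\theta_0$ in the direction $v\in\mathbb R^d$.

*2.2. How many shocks can be omitted*

Omitted shocks reach the observables through some number $k\le n$ of channels, such as wedges in the equilibrium conditions. Let the $n\times k$ filter $W$ give the responses to these channels, and assume that it has rank $k$ at every frequency. Consider

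$$
b=W(\bar c+c),\qquad c(\omega)=\sum_{h=0}^{\bar h}C_he^{-ih\omega},\qquad \bar h\ge2d+1, \tag{3}
$$

where $\bar c$ is any fixed, continuously differentiable $k\times r$ filter. Equation (3) serves only to define genericity. The econometrician does not know $W$, and $\Theta_r$ allows every competing completion.

**Theorem 1.** *Let Assumption 1 and equations (2)–(3) hold with $r\ge1$. For Lebesgue-almost every $(C_0,\dots,C_{\bar h})$, the filter $b$ has rank $\min(k,r)$ at every frequency, and the following statements hold.*

*(a) If $r<k$, every $\theta\in\Theta_r$ satisfies $f_\theta=f_{\theta_0}$. Moreover, $V^*\dot f_vV\equiv0$ implies $\dot f_v\equiv0$.*

*(b) If $r=k<n$, every $\theta\in\Theta_r$ satisfies $(f_\theta-f_{\theta_0})V\equiv0$. If also $f$ is positive definite and the model's spectral densities have rank at most $n-r$, then $f_\theta=f_{\theta_0}$.*

*(c) If $r\ge k=n$, then $\Theta_n$ contains a neighborhood of $\theta_0$ in $\Theta$.*

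*The first assertion of (a) also holds when $\theta$ ranges over any other fixed model that satisfies Assumption 1 and has at most $d$ parameters.*

With $k=n$, parts (a) and (c) give the threshold. Omitting up to $n-1$ shocks generically creates no new failure of identification, either global or first-order. Omitting $n$ shocks generically destroys point identification. Each additional observable therefore allows one more shock to be left unspecified.

Part (b) covers a common construction. Start from a nonsingular model with $n$ shocks and delete $r$ of them. If the deleted disturbances have generic dynamics, the spectral density of the remaining singular model is identified.

*2.3. Why finitely many autocovariances are not enough*

**Proposition 1.** *Suppose that $f-f_\theta$ is positive definite at every frequency. For any finite horizon, there is a single omitted shock with a finite moving-average filter $w$ such that $f_\theta+ww^*$ and $f$ have the same autocovariances up to that horizon.*

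When $f$ is positive definite, so is $f-\tau f_{\theta_0}$ for $0<\tau<1$. A fixed list of means and autocovariances, such as the target in Kano's U.S. application, therefore cannot identify even the scale of the modeled shocks once one unrestricted shock is omitted. Suitable moments must involve all lags.

## 3. Rank-Matching Posterior Inference (RMPI)

*3.1. Population moments that omitted shocks leave unchanged*

Let $\Lambda_i(X)$ denote the compound matrix of all $i\times i$ minors of $X$, with $\Lambda_0=1$ and $\Lambda_{n+1}=0$. Equation (2) implies

$$
\Lambda_{r+1}\{f(\omega)-f_{\theta_0}(\omega)\}=0\qquad\text{for every }\omega. \tag{4}
$$

These restrictions hold for every $b$. Because they are polynomial in $f$, they can be estimated almost without bias from a few neighboring frequencies.

Choose integers $m\ge n$ and $J$ that tend to infinity more slowly than every positive power of $T$. One choice, which does not depend on $s$, is $m=J=n+\lceil\log T\rceil$. Put $K=\lfloor(T-1)/(2Jm)\rfloor$ and $N=JKm$, so that $N/T\to1/2$. Define

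$$
Y_l=T^{-1/2}\sum_{t=1}^Ty_te^{-it\lambda_l},\qquad\lambda_l=2\pi l/T,\qquad l=1,\dots,N.
$$

Divide these indices into $J$ consecutive *bands*, each consisting of $K$ consecutive *blocks* of length $m$. For block $\beta$, let $\omega_\beta$ be its first frequency and let $S_\beta=m^{-1}\sum_{l\in\beta}Y_lY_l^*$.

For a candidate number $p$ of omitted shocks, expand $\Lambda_{p+1}(\tau S-F)=\sum_i\tau^iP_i(S,F)$ and define the corrected minors

$$
\widehat\Lambda_{p+1}(S,F)=\sum_i\frac{m^i}{(m)_i}P_i(S,F),\qquad (m)_i=m(m-1)\cdots(m-i+1).
$$

With two observables and one omitted shock, this is $\frac m{m-1}\det S-\operatorname{tr}\{\operatorname{adj}(F)S\}+\det F$. The sample counterpart of (4) in band $j$ is

$$
G_j(\theta)=\frac1K\sum_{\beta\text{ in band }j}\widehat\Lambda_{p+1}\{S_\beta,f_\theta(\omega_\beta)\}.
$$

Let $\bar S_j$ and $\bar F_j(\theta)$ be the band averages of $S_\beta$ and $f_\theta(\omega_\beta)$.

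*3.2. The generalized posterior and generalized evidence*

For positive definite $S$, weight the minors by

$$
\langle G,\tilde G\rangle_{S,F}
=\frac{\operatorname{tr}\{\Lambda_{p+1}(S)^{-1}G\,\Lambda_{p+1}(S)^{-1}\tilde G\}}{\max\{q_p(S,F),1/J\}},
\qquad q_p(S,F)=\operatorname{tr}\{\Lambda_p(I-S^{-1}F)^2\}.
$$

The RMPI score is $L_p(\theta)=\exp\{-NQ_p(\theta)/2\}$, where

$$
Q_p(\theta)=\frac1J\sum_{j=1}^J\Big[\langle G_j(\theta),G_j(\theta)\rangle_{\bar S_j,\bar F_j(\theta)}
+\big(\lambda_{\max}\{\bar S_j^{-1}\bar F_j(\theta)\}-1-1/J\big)_+^2\Big]. \tag{5}
$$

The first term enforces the rank restriction and the second enforces positivity. The event that some $\bar S_j$ is singular has vanishing probability, and the score may be defined arbitrarily on it.

Given $p$, the generalized posterior has density proportional to $L_p(\theta)\pi_A(\theta)$. When the number of omitted shocks is unknown, the joint posterior of $(p,\theta)$ is proportional to $T^{-pJ}L_p(\theta)\pi_A(\theta)$. The first factor charges each omitted shock a Schwarz-type penalty in every band. The normalizing constant

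$$
Z_A=\sum_{p=0}^nT^{-pJ}\int_\Theta L_p(\theta)\pi_A(\theta)\,d\theta
$$

is the generalized evidence for model $A$.

*3.3. Posterior concentration and coverage*

Let $\Omega=V(V^*fV)^{-1}V^*$, which is continuous and does not depend on the choice of basis. Define the symmetric matrix $\mathcal I$ by

$$
v'\mathcal Iv=\frac1{2\pi}\int_0^\pi\operatorname{tr}\{(\Omega\dot f_v)^2\}\,d\omega. \tag{6}
$$

This is the Fisher information per period in the $n-r$ series with spectral density $V^*f_\theta V$. It is what a researcher would obtain by observing the unaffected combinations and knowing $V$.

The results hold locally uniformly in the following sense. Call a sequence $(\theta_T,b_T)$ *admissible* if $\theta_T\to\theta_0$, $b_T\to b$ uniformly, and $\sup_T[b_T]_s<\infty$. The sample of length $T$ is generated by (1) with these values.

**Theorem 2.** *Let Assumptions 1 and 2 hold, and let $\Theta_r=\{\theta_0\}$. Let $\Pi_T$ be the posterior for $p=r$, and let $\hat\theta$ minimize $Q_r$. Along every admissible sequence:*

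*(a) The estimator $\hat\theta$ and the posterior $\Pi_T$ are consistent for $\theta_0$.*

*(b) If $\mathcal I$ is nonsingular, then $|\hat\theta-\theta_T|=O_p\{\sqrt{J/T}+(m/T)^{2s}\}$.*

*(c) If $\mathcal I$ is nonsingular and $s>1/4$, then*

$$
\sqrt T(\hat\theta-\theta_T)\Rightarrow\mathcal N(0,\mathcal I^{-1}),
\qquad
\big\|\Pi_T-\mathcal N(\hat\theta,\mathcal I^{-1}/T)\big\|_{\mathrm{TV}}\to_p0.
$$

Under (c), equal-tailed credible intervals have their nominal asymptotic coverage, with no sandwich correction or tuned learning rate. The distribution of the omitted shocks does not affect the limit.

Suppose that $\theta\mapsto f_\theta$ is one-to-one and that $\dot f_v\not\equiv0$ for $v\ne0$, as would be required if $x_t$ were observed. Theorem 1(a) then shows that both $\Theta_r=\{\theta_0\}$ and nonsingularity of $\mathcal I$ hold generically.

*3.4. The number of omitted shocks and model comparison*

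Let $r_A=\min\{p:\Theta_p\ne\emptyset\}$, with $r_A=\infty$ if all these sets are empty. This is the smallest number of shocks that must be added to $A$ to reproduce $f$. Identification implies $r_A=r$.

**Theorem 3.** *Let Assumptions 1 and 2 hold with fixed $(\theta_0,b)$, $s>1/4$, and $r_A=r$. Let $B$ be another model satisfying Assumption 1.*

*(a) The joint posterior probability of $p=r$ tends to one in probability, and $\log Z_A=-rJ\log T+o_p(J\log T)$.*

*(b) If $r_B>r$, then $\log(Z_A/Z_B)\ge\{1-o_p(1)\}J\log T$.*

*(c) Suppose that both models generate $f_{\theta_0}$ at points satisfying the conditions of Theorem 2(c), and that their dimensions are $d_A$ and $d_B$. Then*

$$
\log(Z_A/Z_B)=\tfrac12(d_B-d_A)\log T+O_p(1).
$$

By part (a), the posterior conclusion of Theorem 2(c) continues to hold when $r$ is unknown.

Part (b) gives a large-sample counterpart, for RMPI, of Kano's finding that an added innovation can move the evidence in either direction. A regular model that correctly includes one more shock needs one fewer unspecified shock and is preferred. A model that cannot reproduce $f_{\theta_0}$, for example because it must contain a spurious shock, generically has $r_B>r$ in the setting of Theorem 1(a), and it is rejected.

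*3.5. Efficiency and the smoothness boundary*

**Theorem 4.** *Let Assumptions 1 and 2 hold with Gaussian $\eta_t$.*

*(a) Suppose that $\mathcal I$ is nonsingular. Let $\ell\ge0$ be bounded, continuous, symmetric, and quasiconvex. Every estimator $\tilde\theta$ satisfies*

$$
\sup\ \liminf_{T\to\infty}\ \mathbb E\,\ell\{\sqrt T(\tilde\theta-\theta_T)\}\ \ge\ \mathbb E\,\ell\{\mathcal N(0,\mathcal I^{-1})\},
$$

*where the supremum is over admissible sequences.*

*(b) Suppose that $r\ge1$. For every $v\in\mathbb R^d$, there are admissible sequences $(\theta_0,b_T)$ and $(\theta_0+T^{-2s}v,\tilde b_T)$ under which $(y_1,\dots,y_T)$ has exactly the same distribution for all large $T$.*

Theorem 2(c) attains the bound in (a), so RMPI is semiparametrically efficient for $s>1/4$.

By (b), no estimator has error $o_p(T^{-2s})$ along all admissible sequences. For $s\le1/4$, no estimator can therefore satisfy the conclusion of Theorem 2(c). In that range, Theorem 2(b) attains every rate slower than $T^{-2s}$, since $J$ and $m$ may diverge arbitrarily slowly. The optimal rate is thus $T^{-\min(1/2,\,2s)}$.

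## 4. A Stochastically Singular New Keynesian Phillips Curve Model

Consider the reduced-rank model in Kano (2026, Section 3). The output gap is an AR(1) process with persistence $|\rho|<1$ and innovation standard deviation $\sigma>0$. The change in inflation is $\alpha$ times the gap. With $z=e^{-i\omega}$,

$$
f_\theta=aa^*,\qquad a=\frac{\sigma}{1-\rho z}\begin{pmatrix}\alpha\\1\end{pmatrix},\qquad\theta=(\alpha,\rho,\sigma).
$$

Let one shock be omitted, with filter $b=(\psi,\chi)'$, and assume that $\psi-\alpha_0\chi$ has no zero on the unit circle. Then $f$ is positive definite, and $\theta\in\Theta_1$ exactly when $\det(f-f_\theta)\equiv0$. By the Cauchy–Binet formula, this condition is

$$
\sigma^2|\psi-\alpha\chi|^2|1-\rho_0z|^2+\sigma^2\sigma_0^2(\alpha-\alpha_0)^2
=\sigma_0^2|\psi-\alpha_0\chi|^2|1-\rho z|^2. \tag{7}
$$

Three cases show the range of outcomes.

First, let the omitted shock move inflation on impact and the gap after two periods: $\psi$ is constant, $\chi=\chi_0z^2$, and $\psi\chi_0\alpha_0\rho_0\ne0$. The coefficients of $z^3$ and $z^2$ in (7) give $\rho/(1+\rho^2)=\rho_0/(1+\rho_0^2)$, so $\rho=\rho_0$. Evaluating (7), as an identity of Laurent polynomials, at $z=1/\rho_0$ gives $\alpha=\alpha_0$, and then $\sigma=\sigma_0$.

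The unaffected series in this case has spectral density $\sigma^2|\psi-\alpha\chi|^2/|1-\rho z|^2$. Its three log-derivatives are a constant, a nonconstant function of $z^2$, and a function with a nonzero coefficient on $z$. They are linearly independent, so Theorem 2(c) applies to all three parameters.

Second, let $\chi=0$ and $\psi=\psi_0+\psi_1z$ with $\psi_0\psi_1\ne0$. The omitted shock is now a serially correlated cost-push disturbance. Evaluating (7) at the root of $\psi$ gives $\alpha=\alpha_0$, and hence $\theta=\theta_0$, as in Theorem 1(b). The posterior is consistent. The unaffected series is the gap itself, so the information for $\alpha$ is zero.

Third, let $\chi=0$ and let $\psi$ be constant, as in Kano's simulation design. For every $\alpha$, the left side of (7) divided by $\sigma^2$ is a positive trigonometric polynomial of degree at most one. Factoring it gives a solution $(\rho,\sigma)$. This design lies in the exceptional set of Theorem 1. No method can identify its slope without a further restriction on the omitted shock, such as its exclusion from the output gap.

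## 5. Concluding remarks

A linear structural model can be estimated without being completed. If it omits fewer shocks than there are observables, the rank of the residual spectral density generically identifies it. The same restriction supports an efficient, calibrated posterior and consistent comparison of models with different shocks.

The results have limits. The two components of the data must be additive and independent, and the distribution theory assumes Gaussian modeled shocks. The guarantees are asymptotic and are not uniform as $\mathcal I$ approaches singularity. Section 4 shows that this boundary contains familiar models. Inference near it, and efficient use of known exclusion restrictions on the omitted shocks, are left for further work.

## Appendix A: Generic identification

This appendix proves Theorem 1.

**Lemma A.1.** *Let $O\subset\mathbb R^d$ be open. For $i=1,\dots,d+1$, let $R_i(\theta,\cdot)$ be a real polynomial on $\mathbb R^D$ of bounded degree, with coefficients that are $C^1$ in $\theta$. Suppose that none of them is the zero polynomial at any $\theta\in O$. Then the set of $(Z_1,\dots,Z_{d+1})$ for which some $\theta\in O$ solves all the equations $R_i(\theta,Z_i)=0$ has measure zero.*

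*Proof.* At a zero of a nonzero polynomial, some partial derivative $\partial_Z^{\nu_i}R_i$ vanishes and has nonzero gradient in $Z$. To find it, remove one differentiation from a nonvanishing derivative of lowest order. For each choice of $(\nu_1,\dots,\nu_{d+1})$, these conditions define a $C^1$ submanifold of $O\times\mathbb R^{(d+1)D}$ of codimension $d+1$. Its dimension is $(d+1)D-1$, so its projection on $\mathbb R^{(d+1)D}$ is null. There are finitely many choices. ∎

*Evaluation at finitely many frequencies.* For distinct $\omega_1,\dots,\omega_{d+1}\in(0,\pi)$, the affine map from $(C_h)$ to the values $\bar c(\omega_i)+c(\omega_i)$ is onto $(\mathbb C^{k\times r})^{d+1}$. This follows by interpolating conjugate values at the $2d+2$ points $e^{\pm i\omega_i}$. Preimages of null sets are therefore null.

*The rank of $b$.* Rank-deficient complex matrices form a finite union of manifolds of real codimension at least two. The map $(\omega,c)\mapsto\bar c(\omega)+c(\omega)$ is a $C^1$ submersion for $\omega\in(0,\pi)$. Hence the set of $c$ for which the rank drops somewhere in that interval is null. At $\omega=0$ and $\omega=\pi$, the value is a real matrix that has full rank for almost every $c$.

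*An algebraic fact.* Let $B$ be $n\times r$ with rank $r<n$, and let $\Delta$ be Hermitian. Then

$$
\operatorname{rank}(\Delta+\tau^2BB^*)\le r\ \text{ for all }\tau
\quad\Longrightarrow\quad \Delta\text{ vanishes on }\ker B^*. \tag{A.1}
$$

Indeed, in an orthonormal basis adapted to the range of $B$, we have $BB^*=\operatorname{diag}(M,0)$ with $M\succ0$. For large $\tau$, the Schur complement $\Delta_{22}-\Delta_{12}^*(\tau^2M+\Delta_{11})^{-1}\Delta_{12}$ must vanish. Letting $\tau\to\infty$ gives $\Delta_{22}=0$. Positive definiteness of the inverse then gives $\Delta_{12}=0$.

*Global identification.* Call $\Delta$ *visible* at $\omega$ if $\Delta\ne0$ in case (a), and if $\Delta$ does not vanish on $\ker W(\omega)^*$ in case (b). For visible $\Delta$, the polynomial

$$
Z\mapsto\|\Lambda_{r+1}\{\Delta+W(\omega)ZZ^*W(\omega)^*\}\|^2
$$

in the real and imaginary parts of $Z\in\mathbb C^{k\times r}$ is nonzero. In case (b), apply (A.1) with $Z=\tau I$. In case (a), choose a vector $e$ with $e^*\Delta e\ne0$. Since $k>r$, there is a matrix $Z_0$ of rank $r$ with $e^*W(\omega)Z_0=0$. Apply (A.1) with $Z=\tau Z_0$.

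Fix $d+1$ distinct rational frequencies in $(0,\pi)$. Let $O$ be the open set of $\theta$ for which $f_{\theta_0}-f_\theta$ is visible at all of them. By Lemma A.1, for almost every $c$, no point of $O$ lies in $\Theta_r$. Discard the exceptional sets for all of the countably many choices of frequencies.

If $f_{\theta_0}-f_\theta$ is visible anywhere, continuity and conjugate symmetry make it visible on a subinterval of $(0,\pi)$. Thus $\theta\notin\Theta_r$. This proves the first assertions of (a) and (b). The argument does not require $f_{\theta_0}$ to belong to the family $\{f_\theta\}$, so it also proves the last sentence of the theorem.

Under the additional conditions of (b), the matrix $V^*f_\theta V=V^*f_{\theta_0}V=V^*fV$ has rank $n-r$. Because $f_\theta$ has rank at most $n-r$, its Schur complement vanishes:

$$
f_\theta=f_\theta V(V^*f_\theta V)^{-1}V^*f_\theta .
$$

The same formula holds for $f_{\theta_0}$, so the two are equal.

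*First-order identification.* In case (a), repeat the dimension count with $v$ in place of $\theta$, using the polynomial

$$
Z\mapsto\Big\|\frac{d}{d\tau}\Lambda_{r+1}\{WZZ^*W^*+\tau\dot f_v\}(\omega)\Big|_{\tau=0}\Big\|^2 .
$$

By Lemma B.1(b) below, at a matrix $Z$ of rank $r$ this vanishes exactly when the Hermitian form $\dot f_v(\omega)$ is zero on $\ker(WZ)^*$. If $\dot f_v(\omega)\ne0$, the matrix $Z_0$ constructed above shows that the polynomial is nonzero. The second assertion of (a) follows.

*Failure at $r\ge n$.* In case (c), $bb^*\succeq\epsilon I$ at all frequencies for some $\epsilon>0$. Hence $f-f_\theta\succ0$ for $\theta$ near $\theta_0$. ∎

## Appendix B: Algebraic identities and moment bounds

Let $\mathcal D$ be the symmetric multilinear map with $\mathcal D(X,\dots,X)=\Lambda_{r+1}(X)$.

**Lemma B.1.** *(a) The matrix $\widehat\Lambda_{r+1}(S_\beta,F)$ is the average of*

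$$
\mathcal D(Y_{l_1}Y_{l_1}^*-F,\dots,Y_{l_{r+1}}Y_{l_{r+1}}^*-F)
$$

*over tuples of distinct indices in $\beta$.*

*(b) Let $S\succ0$, and let $g=S-F\succeq0$ have rank $r<n$. Let $V$ be a basis of $\ker g$, let $\Omega=V(V^*SV)^{-1}V^*$, and let $\dot\Lambda$ be the derivative of $\Lambda_{r+1}$ at $g$. Then $q_r(S,F)>0$, and for Hermitian $H$ and $\tilde H$,*

$$
\frac{\operatorname{tr}\{\Lambda_{r+1}(S)^{-1}\dot\Lambda(H)\Lambda_{r+1}(S)^{-1}\dot\Lambda(\tilde H)\}}{q_r(S,F)}
=\operatorname{tr}(\Omega H\Omega\tilde H).
$$

*Proof.* Minors are affine along rank-one directions, so $\mathcal D$ vanishes whenever a rank-one argument is repeated. Hence $\{m^i/(m)_i\}\mathcal D(S_\beta,\dots,S_\beta,-F,\dots,-F)$, with $i$ copies of $S_\beta$, is an average over $i$ distinct indices. Expanding both sides of (a) by multilinearity proves it.

By the Cauchy–Binet formula, both sides of (b) are invariant under a common congruence of $S,F,H,\tilde H$. We may therefore take $S=I$ and $g=\operatorname{diag}(\gamma_1,\dots,\gamma_r,0,\dots,0)$. Put $\gamma=\gamma_1\cdots\gamma_r$, so that $q_r=\gamma^2$. A minor of order $r+1$ can have a nonzero derivative at $g$ only if its rows are $\{1,\dots,r,i\}$ and its columns are $\{1,\dots,r,i'\}$ with $i,i'>r$. That derivative is $\gamma H_{ii'}$, which proves the identity. ∎

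In this appendix and the next, the data follow an admissible sequence. Constants $C$ and $c>0$ do not depend on $T$, $\theta$, or the frequency indices. Let $X_l,U_l,\zeta_l$ be the Fourier transforms of $x,u,\eta$, so that $Y_l=X_l+U_l$. Let $\mathbb E_u$ and $\operatorname{Var}_u$ condition on the whole process $\eta$. Let $\bar\omega_j$ be the first frequency of band $j$, and put $\epsilon_T=(m/T)^{2s}$.

*The structural component.* Summing the autocovariances against the Fourier exponentials, with boundary terms bounded by $T^{-1}\sum_h|h|\|\Gamma_{\theta_T}(h)\|$, gives

$$
\mathbb EX_lX_{l'}^*=\mathbf 1\{l=l'\}f_{\theta_T}(\lambda_l)+O(1/T),\qquad
\mathbb EX_lX_{l'}^{\top}=O(1/T). \tag{B.1}
$$

Assumption 1 also makes $f_\theta$ uniformly Lipschitz in $\omega$.

The real Gaussian vector $(\operatorname{Re}X_l,\operatorname{Im}X_l)_{l\le N}$ has a covariance matrix with bounded operator norm. The Gaussian Poincaré inequality bounds the variance of a smooth function by that norm times its expected squared gradient. Thus, for real polynomials $\varphi_\beta$ whose coefficients may depend on $\eta$, the chain rule gives

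$$
\operatorname{Var}_u\sum_\beta\varphi_\beta(S_\beta)
\le\frac Cm\sum_\beta\mathbb E_u\big\{\|\nabla\varphi_\beta(S_\beta)\|^2\,\|S_\beta\|\big\}. \tag{B.2}
$$

*The omitted component.* The Burkholder and Minkowski inequalities give $\|\sum_ta_t\eta_t\|_{L^{8n}}\le C(\sum_t\|a_t\|^2)^{1/2}$ for deterministic coefficients $a_t$. Hence $U_l$, $\zeta_l$, and $Y_l$ are bounded in $L^{8n}$, and $S_\beta$ is bounded in $L^{4n}$.

For $l\in\beta$, the squared coefficient norm of $U_l-b_T(\omega_\beta)\zeta_l$ is

$$
\int\|b_T(\omega)-b_T(\omega_\beta)\|^2\,\mathcal K_T(\omega-\lambda_l)\,d\omega,
$$

where the Fejér kernel satisfies $\mathcal K_T(\omega)\le C\min\{T,1/(T\omega^2)\}$ on $[-\pi,\pi]$. Because $s<1/2$, it follows that

$$
\|U_l-b_T(\omega_\beta)\zeta_l\|_{L^{8n}}\le C\sqrt{\epsilon_T}. \tag{B.3}
$$

**Lemma B.2.** *With $p=r$, the following bounds hold.*

*(a) If $R_j$ is $\bar S_j$, $G_j(\theta_T)$, or a first derivative of $G_j$ at $\theta_T$, then $\mathbb E\|R_j-\mathbb E_uR_j\|^2\le CJ/T$.*

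*(b) For every $a<4n$, $\max_\beta\|S_\beta-f(\omega_\beta)\|_{L^a}\to0$. Also, $\max_j\|\bar S_j-f(\bar\omega_j)\|\to_p0$.*

*(c) $\|\mathbb E_uG_j(\theta_T)\|_{L^2}\le C\epsilon_T$.*

*Proof.* (a) Each entry of $R_j$ averages $K$ polynomials in the $S_\beta$, of degree at most $n$ and with bounded coefficients. By (B.2), its expected conditional variance is at most $C/(mK)\le CJ/T$.

(b) For a set $\mathcal L\subset\{1,\dots,N\}$,

$$
\frac1{|\mathcal L|}\sum_{l\in\mathcal L}\zeta_l\zeta_l^*
=\frac1T\sum_t\eta_t\eta_t^\top+\sum_{t\ne t'}w_{tt'}\eta_t\eta_{t'}^\top,
\qquad\sum_{t,t'}|w_{tt'}|^2\le\frac1{|\mathcal L|},
$$

because $(w_{tt'})$ is $|\mathcal L|^{-1}$ times a projection of rank $|\mathcal L|$. The first term tends to $I$ in $L^2$ by the ergodic theorem. The sums over $t>t'$ and over $t<t'$ are martingales. By Cauchy–Schwarz and Burkholder, each has squared $L^2$ norm at most $C/|\mathcal L|$.

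Let $S_\beta^u=m^{-1}\sum_{l\in\beta}U_lU_l^*$. By (B.1),

$$
\mathbb E_uS_\beta=f_{\theta_T}(\omega_\beta)+S_\beta^u+O(m/T). \tag{B.4}
$$

Together with (B.2) and (B.3), this proves the first claim in $L^2$. Interpolation extends it to $a<4n$.

For bands, part (a) gives $\max_j\|\bar S_j-\mathbb E_u\bar S_j\|=O_p(J/\sqrt T)$. Replacing $U_l$ by $b_T(\omega_\beta)\zeta_l$ in the band averages has maximal error $O_p(\sqrt{J\epsilon_T})$. The band averages of $\zeta_l\zeta_l^*$ are uniformly within $O_p(J/\sqrt T)$ of $T^{-1}\sum_t\eta_t\eta_t^\top$. Finally, $b_T(\omega_\beta)-b(\bar\omega_j)\to0$ uniformly over blocks in band $j$ and over $j$. This proves the second claim.

(c) Use Lemma B.1(a) with $F=f_{\theta_T}(\omega_\beta)$. By the Gaussian moment formula, the conditional expectation of each term is a polynomial in the $U_{l_i}$ and the covariances of the $X_{l_i}$.

If the $X_{l_i}$ were independent circular Gaussian vectors with covariance $F$, multilinearity would make this expectation exactly $\mathcal D(U_{l_1}U_{l_1}^*,\dots,U_{l_{r+1}}U_{l_{r+1}}^*)$. By (B.1), the actual covariances differ from those by $O(m/T)$. Hence

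$$
\mathbb E_u\widehat\Lambda_{r+1}(S_\beta,F)
=\frac{m^{r+1}}{(m)_{r+1}}\Lambda_{r+1}(S_\beta^u)+O(m/T)\quad\text{in }L^2 .
$$

Apply the Courant–Fischer principle on $\ker b_T(\omega_\beta)^*$ to bound the $(r+1)$st largest eigenvalue of $S_\beta^u$. This gives

$$
\|\Lambda_{r+1}(S_\beta^u)\|\le C\|S_\beta^u\|^r\,\frac1m\sum_{l\in\beta}|U_l-b_T(\omega_\beta)\zeta_l|^2 .
$$

By (B.3) and Hölder's inequality, the right side is $O(\epsilon_T)$ in $L^2$. Since $m/T\le\epsilon_T$, the result follows. ∎

## Appendix C: The posterior and the generalized evidence

This appendix proves Theorems 2 and 3. For an array $R=(R_j)$, write $|R|_a=(J^{-1}\sum_j\|R_j\|^a)^{1/a}$. "With high probability" means with probability tending to one.

*Uniform convergence.* Consider any model satisfying Assumption 1 and any $p$. The coefficients of $\widehat\Lambda_{p+1}(S,F)$ converge to those of $\Lambda_{p+1}(S-F)$. Put $G_j^\infty(\theta)=\Lambda_{p+1}\{f(\bar\omega_j)-f_\theta(\bar\omega_j)\}$. Lemma B.2(b) and Hölder's inequality give

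$$
\max_j\Big\|\sup_\theta\|\partial^\nu G_j(\theta)-\partial^\nu G_j^\infty(\theta)\|\Big\|_{L^2}\to0,\qquad|\nu|\le2. \tag{C.1}
$$

First derivatives have degree at most $n-1$ in $S_\beta$, so for them (C.1) also holds in $L^4$.

With high probability, all $\bar S_j$ lie in a fixed compact set of positive definite matrices. Therefore, uniformly in $\theta$,

$$
Q_p(\theta)\ge c\int_0^\pi\Big[\|\Lambda_{p+1}(f-f_\theta)\|^2+\{\lambda_{\max}(f^{-1}f_\theta)-1\}_+^2\Big]d\omega-o_p(1).
$$

The integral is continuous in $\theta$ and vanishes exactly on $\Theta_p$. For every compact $\mathcal C\subset\Theta$ disjoint from $\Theta_p$, there is thus a constant $c_{\mathcal C}>0$ such that

$$
\inf_{\theta\in\mathcal C}Q_p(\theta)\ge c_{\mathcal C}\quad\text{with high probability}. \tag{C.2}
$$

*The score near the truth.* Now take model $A$ and $p=r$. The function $q_r(f,f_{\theta_0})$ is continuous and positive. With high probability, on a fixed small ball around $\theta_0$, the floor $1/J$ is therefore inactive. On that ball, the inner products in (5) are uniformly equivalent to the Frobenius inner product and are Lipschitz in $(S,F)$. Write $\langle\cdot,\cdot\rangle_\theta$ for their average over bands.

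By (B.4), Lemma B.2(a), and $S_\beta^u\succeq0$,

$$
\bar S_j\succeq\bar F_j(\theta_T)-O_p(J/\sqrt T+m/T)\,I\qquad\text{uniformly in }j.
$$

The error is $o_p(1/J)$. With high probability, the second term of (5) thus vanishes for all $|\theta-\theta_T|\le J/\sqrt T$.

Let $a_T=\sqrt{J/T}+\epsilon_T$. Lemma B.2 gives $|G(\theta_T)|_2=O_p(a_T)$. By (C.1), it follows that $Q_r=O_p(a_T^2)$ uniformly on $|\theta-\theta_T|\le T^{-1/2}$. Integrating over this ball gives

$$
\log\int L_r(\theta)\pi_A(\theta)\,d\theta\ge-O_p(Ta_T^2)-\tfrac d2\log T. \tag{C.3}
$$

Since $a_T\to0$, these bounds and (C.2) prove Theorem 2(a).

*Selection.* If $s>1/4$, then $Ta_T^2=O(J)$, so the right side of (C.3) is $o_p(J\log T)$. In any model $B$, (C.2) shows that the terms of $Z_B$ with $p<r_B$ are at most $e^{-cT}$ with high probability. Every other term is at most $T^{-pJ}$, because $L_p\le1$. The same bounds apply to $A$. As $J\log T=o(T)$, Theorem 3(a) and (b) follow.

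*The rate.* Assume from now on that $\Theta_r=\{\theta_0\}$ and that $\mathcal I$ is nonsingular. Let $\partial_vG$ denote the directional derivative at $\theta_T$. By (C.1) and Lemma B.1(b),

$$
\langle\partial_vG,\partial_vG\rangle_{\theta_T}\to_p\frac1\pi\int_0^\pi\operatorname{tr}\{(\Omega\dot f_v)^2\}\,d\omega=2v'\mathcal Iv. \tag{C.4}
$$

The second derivatives of $G$ are bounded in $|\cdot|_2$ with high probability. Apply Taylor's theorem on a sufficiently small ball around $\theta_0$, and (C.2) outside it. With high probability,

$$
\sqrt{Q_r(\theta)}\ge c|\theta-\theta_T|-C|G(\theta_T)|_2\qquad\text{for all }\theta\in\Theta. \tag{C.5}
$$

Since $Q_r(\hat\theta)\le Q_r(\theta_T)=O_p(a_T^2)$, this proves Theorem 2(b).

*A quadratic expansion.* Assume also that $s>1/4$, so that $\sqrt T\epsilon_T\to0$. For $\theta=\theta_T+v/\sqrt T$ with $|v|\le J$, we have $|G(\theta)|_2=O_p(J/\sqrt T)$. Replacing $\langle\cdot,\cdot\rangle_\theta$ by $\langle\cdot,\cdot\rangle_{\theta_T}$ and linearizing $G$ each change $NQ_r$ by $O_p(J^3/\sqrt T)$. Uniformly in $|v|\le J$, therefore,

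$$
\log\frac{L_r(\theta_T+v/\sqrt T)}{L_r(\theta_T)}=v'\xi_T-\tfrac12v'\mathcal I_Tv+o_p(1), \tag{C.6}
$$

where $\mathcal I_T\to_p\mathcal I$ by (C.4), and

$$
v'\xi_T=-\frac N{\sqrt T}\langle\partial_vG,G(\theta_T)\rangle_{\theta_T}.
$$

*Asymptotic normality of $\xi_T$.* Fix $v$ and write

$$
v'\xi_T=\frac N{J\sqrt T}\sum_j\operatorname{tr}\{\hat M_jG_j(\theta_T)\},
\qquad
\hat M_j=-\frac{\Lambda_{r+1}(\bar S_j)^{-1}(\partial_vG_j)\Lambda_{r+1}(\bar S_j)^{-1}}{q_r\{\bar S_j,\bar F_j(\theta_T)\}} .
$$

Define $\tilde M_j$ by replacing $\bar S_j$ and $\partial_vG_j$ with their conditional expectations. Set it to zero unless every $\mathbb E_u\bar S_j$ is within a small fixed distance of $f(\bar\omega_j)$. That event depends only on $\eta$ and has high probability. Define the deterministic matrix $M_j$ by substituting the limits $f(\bar\omega_j)$, $f_{\theta_0}(\bar\omega_j)$, and $\partial_vG_j^\infty(\theta_0)$.

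Lemma B.2, the $L^4$ version of (C.1), and Jensen's inequality give

$$
|\hat M-\tilde M|_2=O_p(J/\sqrt T),\qquad|\tilde M-M|_4\to_p0 .
$$

Replacing $\hat M$ by $\tilde M$ changes $v'\xi_T$ by $O_p(J^{3/2}/\sqrt T)$. Subtracting $\mathbb E_uG_j(\theta_T)$ then changes it by $O_p(\sqrt T\epsilon_T)$. Both changes are negligible.

Let $H_j=(\Omega\dot f_v\Omega)(\bar\omega_j)$. By Lemma B.1(b), this is the gradient of

$$
S\mapsto\operatorname{tr}[M_j\Lambda_{r+1}\{S-f_{\theta_0}(\bar\omega_j)\}]
$$

at $S=f(\bar\omega_j)$. For $\beta$ in band $j$, put

$$
\varphi_\beta(S)=\operatorname{tr}[\tilde M_j\widehat\Lambda_{r+1}\{S,f_{\theta_T}(\omega_\beta)\}]-\operatorname{tr}(H_jS).
$$

Lemma B.2(b) gives

$$
\|\nabla\varphi_\beta(S_\beta)\|\le C\|\tilde M_j-M_j\|(1+\|S_\beta\|)^{n-1}+e_\beta,
\qquad\max_\beta\|e_\beta\|_{L^4}\to0 .
$$

There are at most $T/m$ blocks, and $S_\beta$ is bounded in $L^{4n}$. By (B.2) and Cauchy–Schwarz,

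$$
\operatorname{Var}_u\Big\{\frac m{\sqrt T}\sum_\beta\varphi_\beta(S_\beta)\Big\}\le O_p(1)\,|\tilde M-M|_4^2+o_p(1)=o_p(1).
$$

Consequently, with $j$ denoting the band that contains $l$,

$$
v'\xi_T=\frac1{\sqrt T}\sum_l\big(X_l^*H_jX_l-\mathbb EX_l^*H_jX_l\big)
+\frac2{\sqrt T}\operatorname{Re}\sum_lX_l^*H_jU_l+o_p(1).
$$

Because $H_jb(\bar\omega_j)=0$, (B.3) implies $\max_l\|H_jU_l\|_{L^2}\to0$. The second sum has conditional variance at most $CT^{-1}\sum_l|H_jU_l|^2$ and is therefore negligible.

The first sum is a weighted sum of independent centered $\chi_1^2$ variables, with weights $O(T^{-1/2})$. By (B.1) and the identity $\Omega f_{\theta_0}\Omega=\Omega$, its variance is

$$
\frac1T\sum_l\operatorname{tr}[\{H_jf_{\theta_T}(\lambda_l)\}^2]+o(1)\to v'\mathcal Iv .
$$

Lyapunov's theorem and the Cramér–Wold device give $\xi_T\Rightarrow\mathcal N(0,\mathcal I)$.

*The posterior and its normalizing constant.* Theorem 2(b) gives $\sqrt T|\hat\theta-\theta_T|=O_p(\sqrt J)$. Hence (C.6) applies at the maximizer and yields $\sqrt T(\hat\theta-\theta_T)=\mathcal I^{-1}\xi_T+o_p(1)$.

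For $|v|\ge J$, combine (C.5) with $\sqrt N|G(\theta_T)|_2=O_p(\sqrt J)$ and $NQ_r(\theta_T)=O_p(J)$. With high probability, the ratio in (C.6) is then at most $e^{-c|v|^2}$. For $|v|\le J$, (C.6) itself supplies an integrable Gaussian bound. Extending the prior by zero outside $\Theta$, we obtain

$$
\int\Big|\frac{L_r(\theta_T+v/\sqrt T)}{L_r(\theta_T)}\pi_A(\theta_T+v/\sqrt T)
-\pi_A(\theta_0)e^{v'\xi_T-v'\mathcal Iv/2}\Big|\,dv\to_p0 .
$$

Normalization proves Theorem 2(c). At fixed $(\theta_0,b)$, the same display and Theorem 3(a) give

$$
\log Z_A=-rJ\log T+\log L_r(\theta_0)-\tfrac d2\log T+O_p(1).
$$

The value $L_r(\theta_0)$ depends on the model only through $f_{\theta_0}$. This proves Theorem 3(c). ∎

## Appendix D: Lower bounds

This appendix proves Proposition 1 and Theorem 4.

**Lemma D.1.** *Let $g$ be a positive definite $n\times n$ spectral density that is a trigonometric polynomial of degree less than $T$. There is an $n\times1$ filter $w$, supported on lags $3T,\dots,(3n+1)T$, such that $|w|^2\le n\operatorname{tr}g$ and $ww^*$ has the same autocovariances as $g$ at all lags $|h|<T$.*

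*Proof.* By the matrix Fejér–Riesz theorem, $g=\Psi\Psi^*$ for a real $n\times n$ moving-average filter $\Psi$ supported on lags $0,\dots,T-1$. Let $\Psi_a$ be its $a$th column, and put

$$
w(\omega)=\sum_{a=1}^ne^{-3iaT\omega}\Psi_a(\omega).
$$

The supports of different summands are more than $T$ lags apart, so their cross-products contribute nothing at $|h|<T$. The norm bound is Cauchy–Schwarz. ∎

*Proof of Proposition 1.* Take a Fejér mean of $f-f_\theta$, and restore the original Fourier coefficients up to the given horizon. As the order grows, these polynomials converge uniformly to $f-f_\theta$ and so become positive definite. Apply Lemma D.1 to one of them. ∎

*Proof of Theorem 4(b).* Let $\theta_T=\theta_0+T^{-2s}v$ and

$$
g_T(\omega)=\sum_{|h|<T}\{\Gamma_{\theta_0}(h)-\Gamma_{\theta_T}(h)\}e^{-ih\omega}.
$$

By Assumption 1, $g_T$ differs from $f_{\theta_0}-f_{\theta_T}$ by $O(1/T)$. Hence $\|g_T\|\le C_1T^{-2s}$ for some $C_1>0$. Apply Lemma D.1 to $2C_1T^{-2s}I$ and to $2C_1T^{-2s}I+g_T$, obtaining filters $w$ and $\tilde w$.

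Let $b^\circ$ be the Fejér mean of $b$ supported on $|h|<T$. Form $b_T$ and $\tilde b_T$ by adding $w$ and $\tilde w$, respectively, to the first column of $b^\circ$. The cross-products with $b^\circ$ contribute nothing at $|h|<T$. Thus $f_{\theta_0}+b_Tb_T^*$ and $f_{\theta_T}+\tilde b_T\tilde b_T^*$ have the same autocovariances at all those lags, and the two Gaussian samples have the same distribution.

It remains to check admissibility. We have $b^\circ\to b$ uniformly and $[b^\circ]_s\le[b]_s$. The polynomials $w$ and $\tilde w$ have degree $O(T)$ and supremum norm $O(T^{-s})$. By Bernstein's inequality, their increments are at most $CT^{-s}\min(1,T|\omega-\lambda|)\le C|\omega-\lambda|^s$. ∎

*Proof of Theorem 4(a).* The proof constructs parametric submodels whose information approaches $\mathcal I$. Let $P$ be the orthogonal projector on the range of $b$, and define

$$
D_v=f\Omega\dot f_v\Omega f-\dot f_v,\qquad
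\phi_v=(I-P/2)D_v\,b(b^*b)^{-1}.
$$

Since $\Omega fV=V$, we have $V^*D_vV=0$. It follows that $\phi_vb^*+b\phi_v^*=D_vP+PD_v-PD_vP=D_v$.

The function $\phi_v$ is a filter and is linear in $v$. Let $\phi_v^\circ$ be its Fejér mean of some fixed order, and consider the submodel $(\theta_0+v,\ b+\phi_v^\circ)$. The derivative of its spectral density is

$$
H_v=\dot f_v+\phi_v^\circ b^*+b\phi_v^{\circ*}.
$$

As the order grows, $H_v\to f\Omega\dot f_v\Omega f$ uniformly. Since $\Omega f\Omega=\Omega$,

$$
v'\mathcal I^\circ v:=\frac1{4\pi}\int_{-\pi}^\pi\operatorname{tr}\{(f^{-1}H_v)^2\}\,d\omega\ \longrightarrow\ v'\mathcal Iv. \tag{D.1}
$$

Each submodel is locally asymptotically normal with information $\mathcal I^\circ$. To see this, let $\Sigma_T(\cdot)$ denote the block Toeplitz matrix with a given symbol, and put

$$
R=\Sigma_T(f)^{-1/2}\Sigma_T(H_v)\Sigma_T(f)^{-1/2}.
$$

This matrix has bounded operator norm. The spectral density at $v/\sqrt T$ is $f+T^{-1/2}H_v+O(1/T)$. For a standard Gaussian vector $e$, the log likelihood ratio therefore has the expansion

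$$
\frac{e'Re-\operatorname{tr}R}{2\sqrt T}-\frac{\operatorname{tr}R^2}{4T}+o_p(1).
$$

For continuous symbols, $\|\Sigma_T(g_1)\Sigma_T(g_2)-\Sigma_T(g_1g_2)\|=o(\sqrt T)$. For trigonometric polynomials the difference has bounded rank and norm, and the general case follows by uniform approximation. In particular, $\|\Sigma_T(f)^{-1}-\Sigma_T(f^{-1})\|=o(\sqrt T)$, and so $\operatorname{tr}R^2/(2T)\to v'\mathcal I^\circ v$. Lyapunov's theorem completes the proof of local asymptotic normality.

For large orders, $\mathcal I^\circ$ is nonsingular. The local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) then gives

$$
\sup_{\mathcal V\text{ finite}}\ \liminf_T\ \max_{v\in\mathcal V}\ \mathbb E_{v/\sqrt T}\,\ell\{\sqrt T(\tilde\theta-\theta_0)-v\}
\ \ge\ \mathbb E\,\ell\{\mathcal N(0,(\mathcal I^\circ)^{-1})\}.
$$

Choosing a maximizing $v\in\mathcal V$ for each $T$ produces an admissible sequence. Letting the order of the Fejér mean grow and using (D.1) proves the bound. ∎
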